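\documentclass{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\PP}{{\mathbf{P}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf A sharp Gauss-Lucas theorem\\ for slice regular polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Gauss-Lucas theorem, a disk that contains the zeros of a complex polynomial also contains its critical points. This is known to fail for slice regular polynomials over the quaternions. We determine the extent of the failure. For polynomials of degree $n$ with all zeros in the closed unit ball, we describe the set of possible critical points by an inequality that is sharp up to an additive constant. In particular, the largest possible modulus of a critical point is $n/\log(4n)+O(1/\log n)$. The proof removes one zero at a time and controls each step by a Schwarz-Pick estimate.
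\end{abstract}


\section{Introduction}

Much of the geometry of complex polynomials rests on the following result, for which we refer to \cite{rahman}.

\begin{theorem}[Gauss-Lucas]
If all the zeros of a nonconstant complex polynomial lie in a closed disk or in a closed half-plane, then so do all the zeros of its derivative.
\end{theorem}

Let $\hh$ be the algebra of quaternions, let $\B=\{q\in\hh\ |\ |q|<1\}$ and let $\s=\{q\in\hh\ |\ q^2=-1\}$. In the theory of slice regular functions of Gentili and Struppa \cite{advances,book}, the polynomials are the following ones.

\begin{definition}
A \emph{(slice) regular polynomial} of degree $n$ is a function $P(q)=\sum_{k=0}^n q^kc_k$ with $c_k\in\hh$ and $c_n\neq0$. Its \emph{critical points} are the zeros of its Cullen derivative $P'(q)=\sum_{k=1}^n q^{k-1}kc_k$.
\end{definition}

A quaternionic Gauss-Lucas theorem was first proposed by Vlacci \cite{vlacci}. The natural statement is that the critical points lie in the convex hull of the spheres $x+y\s$ that contain a zero of $P$. Ghiloni and Perotti \cite{gausslucas} proved that this is true in degree $2$ and false in every degree $n\geq3$. They obtained a substitute, valid in all degrees, which locates the critical points through the zeros of the orthogonal projections of $P$ onto the complex slices of $\hh$. Critical points over Cayley-Dickson algebras are studied in \cite{chapman}. The lack of a Gauss-Lucas theorem also affects the theory of Bernstein type inequalities, see \cite{galsabadini,xu}.

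These works leave open the question that the classical theorem answers: given a ball that contains the zeros of $P$ itself, where can the critical points be? Let us set
$$\K_n=\{q\in\hh\ |\ P'(q)=0 \text{ for some $P$ of degree $n$ with all zeros in }\overline\B\}$$
and $\rho_n=\sup\{|q|\ |\ q\in\K_n\}$. For $n\geq2$, the powers of a linear factor show that $\overline\B\subseteq\K_n$. The triangle inequality, applied to the coefficients, gives $\rho_n\leq(2^{1/(n-1)}-1)^{-1}$, which is asymptotic to $n/\log2$. To our knowledge, it was not known whether $\rho_n$ is bounded.

The answer is expressed through hyperbolic geometry. For $|q|>1$, let $\tau(q)\geq0$ be defined by
\begin{equation}\label{tauball}
\sinh\tau(q)=\frac{2|\im q|}{|q|^2-1}.
\end{equation}
This is the hyperbolic distance from $q$ to the real axis, measured in the exterior of the unit disk of a complex slice through $q$. Our main result is the following.

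\begin{theorem}[Gauss-Lucas theorem]\label{main}
Let $n\geq2$ and $|q|\geq3$. Set
$$\Lambda_n(q)=\frac{\sinh\big(n\tau(q)/2\big)}{n\tau(q)},$$
with $\Lambda_n(q)=1/2$ if $\tau(q)=0$.
\begin{enumerate}
\item[$(1)$] If $q\in\K_n$, then $|q|\leq\Lambda_n(q)+2$.
\item[$(2)$] If $|q|\leq\Lambda_n(q)-3$, then $q\in\K_n$.
\end{enumerate}
\end{theorem}

The method bears some resemblance to the proof of the quaternionic Schwarz-Pick lemma by Bisi and Stoppato \cite{schwarzpick}. They work in the noncommutative ring of regular quotients, remove a zero by dividing by a regular M\"obius transformation, and keep track of the effect of that factor on the modulus of the product. We remove the zeros one at a time from the logarithmic derivative $P'*P^{-*}$. Removing a zero conjugates the remaining terms by a linear factor, as explained in section \ref{sec:log}. In section \ref{sec:schwarz}, a Schwarz-Pick estimate bounds the distortion caused by one such conjugation, and an exact recursion bounds the distortion caused by all of them. Both bounds are attained, which is why the two parts of theorem \ref{main} match. The theorem is proven in section \ref{sec:main}.

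In section \ref{sec:applications} we derive the size and the limit shape of $\K_n$.

\begin{corollary}\label{radius}
As $n\to\infty$,
$$\rho_n=\frac{n}{\log(4n)}+O\Big(\frac1{\log n}\Big).$$
Moreover, the sets $\frac{\log n}{n}\,\K_n$ converge in the Hausdorff distance to the solid horn torus $\{p\in\hh\ |\ |p|^2\leq|\im p|\}$.
\end{corollary}

Finally, section \ref{sec:axis} treats the range $1<|q|\leq3$, together with polynomials whose zeros lie in a half-space. In the half-space $\{\re q>0\}$, the hyperbolic distance to the real axis is given by
\begin{equation}\label{tauhalf}
\sinh\tau(q)=\frac{|\im q|}{\re q}.
\end{equation}

\begin{theorem}\label{axis}
Let $n\geq3$. Suppose either that $\Omega=\{\re q>0\}$ and $q\in\Omega$, or that $\Omega=\hh\setminus\overline\B$ and $1<|q|\leq3$. Let $\tau(q)$ be given by \eqref{tauhalf} or \eqref{tauball}, respectively.
\begin{enumerate}
\item[$(1)$] If $q$ is a critical point of a regular polynomial of degree $n$ without zeros in $\Omega$, then $n\tau(q)>1/8$.
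\item[$(2)$] If $n\tau(q)\geq17$, then $q$ is a critical point of such a polynomial.
\end{enumerate}
\end{theorem}

Thus, in the right half-space, the Gauss-Lucas theorem survives only in a cone around the real axis whose aperture is of order $1/n$.


\section{The logarithmic derivative of a regular polynomial}\label{sec:log}

Regular polynomials form a ring under the \emph{regular product}
$$\Big(\sum_k q^kc_k\Big)*\Big(\sum_k q^kd_k\Big)=\sum_k q^k\sum_{j=0}^kc_jd_{k-j}.$$
The \emph{regular conjugate} of $P$ is $P^c(q)=\sum_kq^k\bar c_k$. The \emph{symmetrization} $P^s=P*P^c$ has real coefficients, and the \emph{regular reciprocal} of $P$ is $P^{-*}=(P^s)^{-1}P^c$. We need two known facts, which can be found in chapter 3 of \cite{book}.

\begin{theorem}\label{facts}
Let $P$ be a regular polynomial of degree $n\geq1$.
\begin{enumerate}
\item For $x,y\in\rr$, the polynomial $P$ has a zero in $x+y\s$ if and only if $P^s(x+iy)=0$.
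\item There exist $\alpha_1,\ldots,\alpha_n,c\in\hh$ such that $P(q)=(q-\alpha_1)*\cdots*(q-\alpha_n)\,c$.
\end{enumerate}
\end{theorem}

For $\alpha_j=x_j+I_jy_j$, with $I_j\in\s$, we write $a_j=x_j+iy_j\in\cc$. Then $P^s(z)=|c|^2\prod_j(z-a_j)(z-\bar a_j)$.

Throughout the paper, $\Omega$ is either $\hh\setminus\overline\B$ or $\{\re q>0\}$. We denote by $D$ the corresponding domain of the Riemann sphere, that is, $\{|z|>1\}\cup\{\infty\}$ or $\{\re z>0\}$. By theorem \ref{facts}, $P$ has no zeros in $\Omega$ if and only if no $a_j$ belongs to $D$.

\begin{remark}\label{rotation}
Replacing each coefficient $c_k$ by $uc_ku^{-1}$, with $u\neq0$, moves the zeros and the critical points by $q\mapsto uqu^{-1}$. This map preserves $\Omega$, and as $u$ varies it takes a point of $x+y\s$ to any other point of that sphere. Hence, whether $q$ is a critical point of some polynomial of degree $n$ without zeros in $\Omega$ depends only on $z=\re q+i|\im q|$.
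\end{remark}

We will compute with stem functions \cite{stem}, written as matrices. Let $\iota:\hh\to M_2(\cc)$ be the standard embedding, for which $\iota(\bar c)=\iota(c)^*$ and $\det\iota(c)=|c|^2$. We call \emph{axis} a Hermitian $2\times2$ matrix $H$ with $\tr H=0$ and $H^2=1$. The embedding maps $\s$ onto the set of matrices $iH$ with $H$ an axis. We associate to $P$ the matrix polynomial
$$\PP(z)=\sum_kz^k\iota(c_k).$$
This correspondence takes $*$-products to matrix products and $P'$ to $\PP'$. Moreover $\det\PP=P^s$, since the two polynomials agree on $\rr$.

We use the operator norm on matrices. For a traceless $W\in M_2(\cc)$ we set
$$N(W)=-\det W=\tfrac12\tr W^2,$$
so that the eigenvalues of $W$ are the two square roots of $N(W)$.

\begin{definition}
A \emph{chain} of length $n$ is a sequence of triples $(H_j,\lambda_j,v_j)$, $1\leq j\leq n$, where $H_j$ is an axis and $\lambda_j,v_j\in\cc$. Setting $E_j=\exp(\lambda_jH_j/2)$, $U_0=1$ and $U_j=E_1\cdots E_j$, the \emph{sum} of the chain is the traceless matrix
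$$V=\sum_{j=1}^nv_j\,U_{j-1}H_jU_{j-1}^{-1}.$$
\end{definition}

\begin{proposition}\label{logder}
Let $P=(q-\alpha_1)*\cdots*(q-\alpha_n)c$ have no zeros in $\Omega$, and let $z\in D\cap\cc$. Write $\iota(\alpha_j)=x_j+iy_jH_j$ with $H_j$ an axis. Choose $\lambda_j$ with $e^{\lambda_j}=\frac{z-a_j}{z-\bar a_j}$, and set
$$s_j=\frac12\Big(\frac1{z-a_j}+\frac1{z-\bar a_j}\Big),\qquad v_j=\frac12\Big(\frac1{z-a_j}-\frac1{z-\bar a_j}\Big).$$
Let $s=\sum_js_j$ and let $V$ be the sum of the chain $(H_j,\lambda_j,v_j)$. Then
$$\PP'(z)\PP(z)^{-1}=s+V.$$
In particular, $P$ has a critical point in $\re z+(\im z)\s$ if and only if $s^2=N(V)$.
\end{proposition}

\begin{proof}
The matrix $A_j=z-\iota(\alpha_j)$ acts as $z-a_j$ and as $z-\bar a_j$ on the eigenspaces of $H_j$ for $1$ and $-1$. Therefore $A_j$ is a nonzero scalar multiple of $E_j$, and $A_j^{-1}=s_j+v_jH_j$. By the Leibniz rule,
$$\PP'(z)\PP(z)^{-1}=\sum_j(A_1\cdots A_{j-1})A_j^{-1}(A_1\cdots A_{j-1})^{-1}=s+V.$$
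The last statement follows from theorem \ref{facts} applied to $P'$, because $\det(s+V)=s^2-N(V)$.
\end{proof}

For later use, we note that
\begin{equation}\label{sv}
s_j=\frac{z-x_j}{(z-a_j)(z-\bar a_j)},\qquad v_j=\frac{iy_j}{(z-a_j)(z-\bar a_j)}.
\end{equation}


\section{Schwarz-Pick estimates}\label{sec:schwarz}

In proposition \ref{logder}, $E_j^2$ is the matrix of the regular fractional transformation $(q-\bar\alpha_j)^{-*}*(q-\alpha_j)$. It is unitary when $z$ is real. The next lemma measures how far from unitary it can be at other points. For $z\in D\cap\cc$, the number $\tau(z)$ given by \eqref{tauball} or \eqref{tauhalf} is half the hyperbolic distance from $z$ to $\bar z$ in $D$, for the metric of curvature $-1$.

\begin{lemma}\label{schwarz}
Let $z\in D\cap\cc$ and $a\in\cc\setminus D$. If $e^\lambda=\frac{z-a}{z-\bar a}$, then $|\re\lambda|\leq\tau(z)$.
\end{lemma}

\begin{proof}
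We may assume that $a\notin\rr$. The M\"obius transformation $m(\zeta)=\frac{\zeta-a}{\zeta-\bar a}$ omits $0$ and $\infty$ in $D$. Hence it maps $D$ into an open half-plane $\Pi$ with $0\in\partial\Pi$. The hyperbolic distance between $\xi,\eta\in\Pi$ is at least $\big|\log|\xi/\eta|\big|$. Since $|m(\bar z)|=1/|m(z)|$, the Schwarz-Pick lemma yields $2\big|\log|m(z)|\big|\leq2\tau(z)$.
\end{proof}

Equality can be attained at every point.

\begin{lemma}\label{extremal}
For each $z\in D\cap\cc$ there exists $a=x+iy\in\partial D$, with $y>0$, for which $|\re\lambda|=\tau(z)$. It can be chosen so that $|z-x|/y$ equals $|z|$ when $D$ is the exterior of the disk, and equals $1$ when $D$ is the half-plane.
\end{lemma}

\begin{proof}
In the first case, take
$$x=\frac{2\re z}{1+|z|^2},\qquad y=\frac{|z^2-1|}{1+|z|^2}.$$
Then $x^2+y^2=1$ and $z-x=\bar z(z^2-1)/(1+|z|^2)$, so that $|z-x|=|z|y$. It follows that
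$$|z-a|^2=y\big(|z^2-1|-2\im z\big),\qquad|z-\bar a|^2=y\big(|z^2-1|+2\im z\big).$$
As $2|\im z|=(|z|^2-1)\sinh\tau(z)$ and $|z^2-1|=(|z|^2-1)\cosh\tau(z)$, the ratio of these two numbers is $e^{\pm2\tau(z)}$.

In the second case, take $a=i|z|$. The ratio is then $(|z|-\im z)/(|z|+\im z)$, which again equals $e^{\pm2\tau(z)}$.
\end{proof}

We now estimate the combined effect of many factors. Given $\tau>0$, we use the notation
$$[k]=\frac{\sinh k\tau}{\sinh\tau}.$$

\begin{lemma}\label{step}
Let $\tau,\nu>0$ and let $k\geq1$ be an integer. Let $W$ be traceless with $\|W\|\leq\nu[k-1]$, let $H$ be an axis, and let $|\re\lambda|\leq\tau$ and $|v|\leq\nu$. Set $E=\exp(\lambda H/2)$ and
$$W^+=E^{-1}(W+vH)E.$$
Then $\|W^+\|\leq\nu[k]$. If $v=\nu=1$, $|\re\lambda|=\tau$ and $\|W\|=[k-1]$, then $H$ can be chosen so that $\|W^+\|=[k]$.
\end{lemma}

\begin{proof}
We may assume that $\nu=1$. A traceless matrix has zero diagonal in a suitable orthonormal basis, because its numerical range is convex. In dimension two, its norm is therefore the maximum of $|e_1^*We_2|$ over all orthonormal bases $(e_1,e_2)$.

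Let $\ell=\re\lambda$. Given an orthonormal basis $(e_1,e_2)$, let $c=e_1^*He_1$, so that $e_2^*He_2=-c$ and $|e_1^*He_2|=\sqrt{1-c^2}$. The vectors $E^*e_1$ and $E^{-1}e_2$ are orthogonal. Since $EE^*=\cosh\ell+H\sinh\ell$, both have squared length $\cosh\ell+c\sinh\ell$. Normalizing them gives an orthonormal basis, and every orthonormal basis arises in this way. Consequently,
\begin{equation}\label{norm}
\|W^+\|=\max_{(e_1,e_2)}\frac{|e_1^*(W+vH)e_2|}{\cosh\ell+c\sinh\ell}
\leq\max_{|c|\leq1}\frac{[k-1]+\sqrt{1-c^2}}{\cosh\ell+c\sinh\ell}.
\end{equation}
By the Cauchy-Schwarz inequality,
$$\sqrt{1-c^2}-c\,[k]\sinh\ell\leq\sqrt{1+[k]^2\sinh^2\ell}.$$
Hence the right-hand side of \eqref{norm} is at most $[k]$ provided that $[k-1]$ does not exceed
$$[k]\cosh\ell-\sqrt{1+[k]^2\sinh^2\ell}=\frac{[k]^2-1}{[k]\cosh\ell+\sqrt{1+[k]^2\sinh^2\ell}}.$$
Since $[k]\geq1$, this expression is nonincreasing in $|\ell|$. At $|\ell|=\tau$ it equals $[k]\cosh\tau-\cosh k\tau=[k-1]$. This proves the inequality.

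For the last statement, choose the basis so that $e_1^*We_2=[k-1]$. Let $H$ be the axis with $e_1^*He_1=-\operatorname{sgn}(\ell)\tanh k\tau$ and $e_1^*He_2=1/\cosh k\tau$. For this basis, the first quotient in \eqref{norm} equals
$$\frac{[k-1]+1/\cosh k\tau}{\cosh\tau-\tanh k\tau\,\sinh\tau}=[k].\qedhere$$
\end{proof}

Let us cut a chain of length $n$ after its $k$th term. We have $U_k^{-1}VU_k=L_k+R_k$, where
$$L_k=U_k^{-1}\Big(\sum_{j\leq k}v_jU_{j-1}H_jU_{j-1}^{-1}\Big)U_k$$
is similar to the sum of the chain formed by the first $k$ triples, and $R_k$ is the sum of the chain formed by the last $n-k$ triples.

\begin{proposition}\label{chain}
Let $\tau,\nu>0$. Consider a chain of length $n$ with $|\re\lambda_j|\leq\tau$ and $|v_j|\leq\nu$ for all $j$, and let $0\leq k\leq n$. Then
\begin{equation}\label{halves}
\|L_k\|\leq\nu[k],\qquad\|R_k\|\leq\nu[n-k],
\end{equation}
and
\begin{equation}\label{crude}
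|N(V)|^{1/2}\leq\nu\,\frac{\sinh(n\tau/2)}{\sinh(\tau/2)}.
\end{equation}
If $v_j=\nu=1$ and $|\re\lambda_j|=\tau$ for all $j$, then the axes can be chosen so that both inequalities in \eqref{halves} are equalities.
\end{proposition}

\begin{proof}
We have $L_0=R_n=0$ and
$$L_j=E_j^{-1}(L_{j-1}+v_jH_j)E_j,\qquad R_{j-1}=E_j(R_j+v_jH_j)E_j^{-1}.$$
Lemma \ref{step} and induction give \eqref{halves}. They also give the last statement, because $L_k$ and $R_k$ depend on disjoint sets of axes.

The number $|N(V)|^{1/2}$ is the spectral radius of $L_k+R_k$. For $k=\lfloor n/2\rfloor$, it is therefore at most
$$\nu\big([k]+[n-k]\big)\leq\nu\,\frac{2\sinh(n\tau/2)\cosh(\tau/2)}{\sinh\tau},$$
which is \eqref{crude}.
\end{proof}


\section{The Gauss-Lucas theorem}\label{sec:main}

We now prove theorem \ref{main}. In this section $D$ is the exterior of the unit disk, $z=\re q+i|\im q|$, and
$$r=|z|\geq3,\qquad\tau=\tau(z),\qquad\sigma=\frac{n\tau}2,\qquad S=\sinh\tau.$$
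Thus $\Lambda_n(q)=\sinh\sigma/(2\sigma)$. Since $S\leq2r/(r^2-1)$, we have
\begin{equation}\label{small}
S\leq\frac34,\qquad rS\leq\frac94,\qquad\tau\leq\log2,\qquad\cosh^2\frac\tau2\leq\frac98.
\end{equation}
We fix $k=\lfloor n/2\rfloor$ and set $X=\sinh k\tau$ and $Y=\sinh(n-k)\tau$. The addition formulas and \eqref{small} give
\begin{equation}\label{XY}
\sinh^2\sigma-\frac18\leq XY\leq\sinh^2\sigma,\qquad X+Y\leq2.2\sinh\sigma.
\end{equation}

The estimate \eqref{crude} is too large by a factor of about $2$. To remove this factor, we use the fact that the eigenvalues of $L_k$ and $R_k$ are much smaller than the bounds \eqref{halves} on their norms.

\begin{lemma}\label{eigen}
Let $\tau>0$ satisfy \eqref{small}, and consider a chain as in proposition \ref{chain}. Then
$$S^2|N(L_k)|\leq\tfrac94\,\nu^2X,\qquad S^2|N(R_k)|\leq\tfrac94\,\nu^2Y.$$
\end{lemma}

\begin{proof}
We apply \eqref{crude} to the first $k$ triples and obtain
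$$\frac{S^2|N(L_k)|}{\nu^2}\leq4\cosh^2\frac\tau2\,\sinh^2\frac{k\tau}2=2\cosh^2\frac\tau2\,(\cosh k\tau-1)\leq\frac94\sinh k\tau.$$
The same argument applies to $R_k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}, part $(1)$]
Let $q$ be a critical point of a polynomial of degree $n$ with all zeros in $\overline\B$. We use the notation of proposition \ref{logder}. The map $u\mapsto1/(z-u)$ takes the closed unit disk onto the closed disk with center $\bar z/(r^2-1)$ and radius $\nu=1/(r^2-1)$. This disk contains $1/(z-a_j)$ and $1/(z-\bar a_j)$ for every $j$, hence it contains $s/n$. Therefore $|v_j|\leq\nu$ and $|s|\geq n\nu(r-1)$. Since $s^2=N(V)$, we conclude that
\begin{equation}\label{needed}
n\nu(r-1)\leq|N(V)|^{1/2}.
\end{equation}

By lemma \ref{schwarz}, $|\re\lambda_j|\leq\tau$ for all $j$. If $\tau$ were $0$, we could apply \eqref{crude} with arbitrarily small positive numbers in place of $\tau$, and \eqref{needed} would give $r\leq2$. Hence $\tau>0$. Now \eqref{crude} and \eqref{needed} give $2\leq r-1\leq\sinh\sigma/\sigma$, so that $\sigma>2$.

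Write $L=L_k$ and $R=R_k$. We have
$$N(V)=N(L)+N(R)+\tr(LR).$$
The smaller singular value of a traceless matrix $W$ is at most $|N(W)|^{1/2}$. Hence von Neumann's trace inequality \cite{horn}, which bounds $|\tr(LR)|$ by the sum of the products of the ordered singular values, yields
$$|\tr(LR)|\leq\|L\|\,\|R\|+|N(L)N(R)|^{1/2}.$$
By \eqref{halves}, lemma \ref{eigen} and \eqref{XY},
\begin{align*}
\frac{S^2|N(V)|}{\nu^2}&\leq XY+\frac94\big(X+Y+\sqrt{XY}\big)\\
&\leq\sinh^2\sigma+7.2\sinh\sigma\leq(\sinh\sigma+3.6)^2.
\end{align*}
Since $nS\geq2\sigma$, inequality \eqref{needed} now gives
$$r-1\leq\frac{\sinh\sigma+3.6}{2\sigma}\leq\Lambda_n(q)+1.\qedhere$$
\end{proof}

For the converse, we have to solve the equation $s^2=N(V)$ exactly. The next lemma reduces this to an inequality. It holds for both choices of $D$.

\begin{lemma}\label{winding}
Let $z\in D\cap\cc$, let $a=x+iy\notin D$ with $y>0$, and let $e^\lambda=\frac{z-a}{z-\bar a}$. Let $H_1(\chi),\ldots,H_n(\chi)$ be axes depending continuously on $\chi\in\rr/2\pi\mathbb Z$, and let $V_\chi$ be the sum of the chain $(H_j(\chi),\lambda,1)$. Suppose that the closed curve
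$$\chi\longmapsto N(V_\chi)+n^2\,\frac{(z-x)^2}{y^2}$$
avoids $0$ and has nonzero winding number around $0$. Then every point of $\re z+(\im z)\s$ is a critical point of a regular polynomial of degree $n$ without zeros in $\Omega$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $P_{t,\chi}=(q-\alpha_1)*\cdots*(q-\alpha_n)$, where $\iota(\alpha_j)=t\,(x+iyH_j(\chi))$. Since $ta\notin D$, this polynomial has no zeros in $\Omega$. The function
$$\Delta(t,\chi)=\frac{\det\PP_{t,\chi}'(z)}{\det\PP_{t,\chi}(z)}$$
is continuous on the cylinder $[0,1]\times\rr/2\pi\mathbb Z$. For $t=0$ it is the constant $n^2/z^2$. For $t=1$, proposition \ref{logder} and \eqref{sv} give
$$\Delta(1,\chi)=-v^2\Big(N(V_\chi)+n^2\,\frac{(z-x)^2}{y^2}\Big),\qquad v=\frac{iy}{(z-a)(z-\bar a)}\neq0.$$
The two boundary curves have different winding numbers, so $\Delta$ vanishes at some $(t,\chi)$. The conclusion follows from theorem \ref{facts} and remark \ref{rotation}.
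\end{proof}

\begin{proof}[Proof of theorem \ref{main}, part $(2)$]
The hypothesis gives $\Lambda_n(q)\geq6$, whence $\sigma>4$. In particular $\tau>0$ and $X,Y\geq\sinh(\sigma-\tau/2)>9/4$. Let $a$ be the point provided by lemma \ref{extremal}, so that $|\re\lambda|=\tau$ and $|z-x|/y=r$. By proposition \ref{chain}, there is a chain $(H_j,\lambda,1)$ of length $n$ with
$$S\|L_k\|=X,\qquad S\|R_k\|=Y.$$

Conjugating the first $k$ axes by a unitary matrix conjugates $L_k$ by the same matrix and leaves $R_k$ unchanged. The analogous statement holds for the last $n-k$ axes. By Schur's triangularization theorem, we may therefore assume that
$$L_k=\begin{bmatrix}\mu&b\\0&-\mu\end{bmatrix},\qquad R_k=\begin{bmatrix}\mu'&0\\b'&-\mu'\end{bmatrix}.$$
Let $H_j(\chi)$ be $H_j$ for $j\leq k$, and the conjugate of $H_j$ by $\operatorname{diag}(1,e^{i\chi})$ for $j>k$. This replaces $b'$ by $b'e^{i\chi}$, so that
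$$N(V_\chi)=(\mu+\mu')^2+bb'e^{i\chi}.$$
By lemma \ref{winding}, it suffices to prove that
\begin{equation}\label{goal}
|bb'|-|\mu+\mu'|^2>n^2r^2.
\end{equation}

The singular values of $L_k$ have product $|\mu|^2$, and the sum of their squares is $2|\mu|^2+|b|^2$. Hence $|b|$ is their difference, that is,
$$|b|=\|L_k\|-\frac{|\mu|^2}{\|L_k\|}.$$
Since $\mu^2=N(L_k)$, lemma \ref{eigen} gives $S|b|\geq X-9/4$. In the same way, $S|b'|\geq Y-9/4$. The same lemma gives $S^2|\mu+\mu'|^2\leq\frac92(X+Y)$. Using \eqref{XY}, we obtain
\begin{align*}
S^2\big(|bb'|-|\mu+\mu'|^2\big)&\geq XY-\frac{27}4(X+Y)+\frac{81}{16}\\
&>\sinh\sigma\,(\sinh\sigma-15)>(\sinh\sigma-15)^2,
\end{align*}
where the last step uses $\sinh\sigma>15$.

On the other hand, $S/\tau\leq\cosh\tau\leq1+S^2/2$, so \eqref{small} gives $rS/\tau\leq r+1$. Therefore
$$nrS\leq2\sigma(r+1)\leq2\sigma\big(\Lambda_n(q)-2\big)=\sinh\sigma-4\sigma<\sinh\sigma-15.$$
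The last two displays imply \eqref{goal}.
\end{proof}


\section{Applications of the Gauss-Lucas theorem}\label{sec:applications}

We begin with the asymptotic description of $\K_n$.

\begin{proof}[Proof of corollary \ref{radius}]
On the sphere $|q|=r>1$, the function $\tau$ is largest at the purely imaginary points, where it equals $\log\frac{r+1}{r-1}$. As $\Lambda_n$ is an increasing function of $\tau$, its maximum on that sphere is $g(r)=\Lambda_n(ri)$, and $g$ is decreasing.

Let $r=n/(\log(4n)+\varepsilon)$ with $|\varepsilon|\leq1$, and let $\delta_n=n^{-2}\log^3n$. At the point $ri$,
$$\sigma=\frac nr\big(1+O(r^{-2})\big)=\log(4n)+\varepsilon+O(\delta_n).$$
Hence
$$g(r)=\frac{\sinh\sigma}{2\sigma}=re^{\varepsilon}\big(1+O(\delta_n)\big).$$
Let $r_\pm$ be the values of $r$ for $\varepsilon=\pm5\log n/n$. Then $g(r_\pm)-r_\pm\to\pm5$ as $n\to\infty$. For large $n$, part $(2)$ of theorem \ref{main} shows that $r_+i\in\K_n$. Part $(1)$ and the monotonicity of $g$ show that $\K_n$ contains no point of modulus at least $r_-$. Thus $r_+\leq\rho_n\leq r_-$, and both bounds are equal to $n/\log(4n)+O(1/\log n)$.

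For the second statement, write $q=\frac n{\log n}\,p$. By \eqref{tauball},
$$\frac{n\tau(q)}{2\log n}\longrightarrow\frac{|\im p|}{|p|^2}$$
uniformly for $p$ in compact subsets of $\hh\setminus\{0\}$. It follows that $\log\Lambda_n(q)/\log|q|$ converges uniformly to the same limit. Consider the sets $\frac{\log n}n\K_n$. By theorem \ref{main}, for large $n$ they contain any given compact subset of $\{|p|^2<|\im p|\}$, and they are disjoint from any given compact subset of $\{|p|^2>|\im p|\}$. They are also uniformly bounded, by the first statement. Since $\{|p|^2\leq|\im p|\}$ is the closure of $\{|p|^2<|\im p|\}$, the convergence follows.
\end{proof}

A real affine change of variable preserves the class of regular polynomials. We can therefore locate the critical points of any of them.

\begin{corollary}
Let $P$ be a regular polynomial of degree $n\geq2$ whose zeros lie in the ball $\{|q-x_0|\leq t\}$, with $x_0\in\rr$ and $t>0$. Then every critical point of $P$ satisfies
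$$|q-x_0|\leq t\,\Big(\frac n{\log(4n)}+\frac C{\log n}\Big),$$
where $C$ is an absolute constant. The bound becomes false if $C$ is replaced by a sufficiently negative constant.
\end{corollary}


\section{Estimates near the real axis}\label{sec:axis}

When $|q|$ is close to $1$, inequality \eqref{needed} gives no information. The proof of theorem \ref{axis} uses instead the positivity on which the classical proof is based. We again write $z=\re q+i|\im q|$ and $\tau=\tau(z)$.

\begin{proof}[Proof of theorem \ref{axis}, part $(1)$]
Set $(\omega,h)=(1,\re z)$ in the case of the half-space, and $(\omega,h)=\big(z,\frac12(|z|^2-1)\big)$ in the other case. In both cases $|\omega|\leq3$ and $|\im z|=h\sinh\tau$. Moreover,
\begin{equation}\label{positive}
\re\frac{\omega}{z-a}\geq\frac h{|z-a|^2}\qquad\text{for all }a\in\cc\setminus D.
\end{equation}
This is immediate for the half-plane. In the other case it follows from the identity $2\re\frac z{z-a}=1+\frac{|z|^2-|a|^2}{|z-a|^2}$.

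We use the notation of proposition \ref{logder}. Let $m_j$ be the smaller of $|z-a_j|^{-1}$ and $|z-\bar a_j|^{-1}$, and let $T=\sum_j|\re\lambda_j|$. By lemma \ref{schwarz}, $T\leq n\tau$ and $|v_j|\leq e^\tau m_j$. By \eqref{sv},
$$\sinh|\re\lambda_j|=\frac{\big||z-a_j|^2-|z-\bar a_j|^2\big|}{2|z-a_j||z-\bar a_j|}=2|\im z|\,|v_j|,$$
so that $T\leq2|\im z|\sum_j|v_j|$.

The matrix $U_{j-1}$ has determinant $1$ and norm at most $e^{T/2}$. Its polar decomposition therefore has the form $U_{j-1}=\exp(tG/2)\,O$, with $0\leq t\leq T$, $G$ an axis and $O$ unitary. In an eigenbasis of $G$, conjugation by $\exp(tG/2)$ fixes the diagonal entries and multiplies the other two by $e^{\pm t}$. Hence the axis $\widetilde H_j=OH_jO^*$ satisfies
$$\|U_{j-1}H_jU_{j-1}^{-1}-\widetilde H_j\|\leq e^T-1\leq Te^{n\tau}.$$

The matrix $\omega(s_j+v_j\widetilde H_j)$ is normal, with eigenvalues $\omega/(z-a_j)$ and $\omega/(z-\bar a_j)$. By \eqref{positive}, its Hermitian part is at least $hm_j^2$. Since $q$ is a critical point, $s+V$ annihilates a unit vector. Evaluating the quadratic form of $\omega(s+V)$ at that vector, we find
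\begin{align*}
h\sum_jm_j^2&\leq|\omega|\,Te^{n\tau}\sum_j|v_j|\leq6\,|\im z|\,e^{n\tau}\Big(\sum_j|v_j|\Big)^2\\
&\leq6\,|\im z|\,n\,e^{(n+2)\tau}\sum_jm_j^2.
\end{align*}
Thus $1\leq6n\sinh\tau\,e^{(n+2)\tau}\leq6\sinh(n\tau)\,e^{2n\tau}$. The last expression is smaller than $0.97$ when $n\tau\leq1/8$, so $n\tau>1/8$.
\end{proof}

\begin{proof}[Proof of theorem \ref{axis}, part $(2)$]
Let $a$ be the point provided by lemma \ref{extremal}, so that $|\re\lambda|=\tau$ and $|z-x|/y\leq3$. Let $m=\lfloor n/3\rfloor$ and $k=n-2m$. Then $m\geq n/5$ and $k\geq n/3$. We take the first $m$ axes, the next $k$ axes and the last $m$ axes equal to
$$\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad\begin{bmatrix}0&e^{i\chi}\\e^{-i\chi}&0\end{bmatrix},$$
respectively. Each $E_j$ commutes with the axes of its own block. Hence, with $u=e^{k\lambda+i\chi}$,
$$U_m^{-1}V_\chi U_m=\begin{bmatrix}k&m(1+u)\\m(1+u^{-1})&-k\end{bmatrix}$$
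and
$$N(V_\chi)=k^2+2m^2+m^2(u+u^{-1}).$$
As $\chi$ varies, $m^2(u+u^{-1})$ describes an ellipse centered at $0$, on which the modulus is at least
$$2m^2\sinh k\tau\geq\frac{2n^2}{25}\sinh\frac{17}3>10n^2.$$
On the other hand, $k^2+2m^2+n^2|z-x|^2/y^2\leq10n^2$. The curve in lemma \ref{winding} therefore has winding number $\pm1$, and the lemma applies.
\end{proof}

We have not optimized the numerical constants in theorems \ref{main} and \ref{axis}. The exact boundary of $\K_n$ for a fixed $n\geq3$ remains unknown, and so does the best constant in the aperture of the cone of theorem \ref{axis}.


\end{document}
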